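# The optimal exponent in the subnormal structure theorem for Chevalley groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a subgroup of a Chevalley group of rank at least 2 over a commutative ring $R$, normalised by a relative elementary subgroup $E(R,J)$. Hazrat, Vavilov and Zhang conjectured that $E(R,J^mI)\le H\le C(R,I)$ for some ideal $I$, with $m$ depending only on the root system, and asked for the smallest $m$. We prove the conjecture and find the smallest $m$ in all types, under the usual assumption that the structure constants are invertible. It is 5 for simply laced root systems with even Coxeter number, and 4 for all others.

## 1. Introduction

Let $\Phi$ be a reduced irreducible root system of rank $\ge2$, and let $G$ be a Chevalley–Demazure group scheme of type $\Phi$. We also allow $G=\mathrm{GL}_n$, with $\Phi=A_{n-1}$.

Fix a subring $\Lambda\subseteq\mathbb Q$. We assume $1/2\in\Lambda$ in types $B_l,C_l,F_4$ and $1/6\in\Lambda$ in type $G_2$. Without this assumption the standard description fails already for normal subgroups. All rings below are commutative $\Lambda$-algebras.

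For an ideal $I$ of $R$, the group $E(R,I)$ is the normal closure in the elementary group $E(R)$ of the root elements $x_\alpha(a)$, $a\in I$. The full congruence subgroup $C(R,I)$ is the kernel of $G(R)\to G_{\rm ad}(R/I)$. The *level* of an element or a subgroup is the smallest ideal $I$ such that it lies in $C(R,I)$.

Let $m(G,\Lambda)$ be the least $m$ with the following property. For every $R$, every ideal $J$, and every subgroup $H\le G(R)$ normalised by $E(R,J)$, there is an ideal $I$ with
$$E(R,J^mI)\le H\le C(R,I).\tag{1}$$
Problem 5 of [HVZ] conjectures that such an $m$ exists, and adds: "The real challenge is to find the smallest possible value of $m$." Problem 4 there asks for a description of subnormal subgroups.

### Previous results

* For $\mathrm{GL}_n$, Wilson [W] obtained $m=7$ when $n\ge4$. Further results are due to Bak [B] and Li–Liu [LL]. Vaserstein [Va1] obtained 6 and Vavilov [Vv] obtained 5. The value 4 is attributed to Vaserstein [Va2]; see the example below.
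* For the other classical groups, Preusser [P], improving on You [Y], obtained 12 in rank 3 and 10 in rank $\ge4$. He works in the more general setting of form ideals.
* For exceptional groups, [HVZ] reports no published results and announces the value 7 for $E_6$ and $E_7$. I know of no later bound.

### New results

**Theorem A.** *Let $\Lambda$ be the smallest permitted ring, that is $\mathbb Z$, $\mathbb Z[1/2]$ or $\mathbb Z[1/6]$. Then*
$$m(G,\Lambda)=\begin{cases}5&\text{for }A_l\ (l\text{ odd}),\ D_l,\ E_6,\ E_7,\ E_8,\\ 4&\text{for }A_l\ (l\text{ even}),\ B_l,\ C_l,\ F_4,\ G_2.\end{cases}$$
*For arbitrary $\Lambda$ one has $m\ge3$, and $m\le4$ if $1/2\in\Lambda$. Moreover,*
$$m(\mathrm{GL}_n,\Lambda)=\begin{cases}3&\text{if }1/n\in\Lambda,\\ 5&\text{if $n$ is even and }1/2\notin\Lambda,\\ 4&\text{otherwise.}\end{cases}$$

The theorem comes from an exact reduction to linear algebra. Let $\mathfrak g$ be the $\Lambda$-span of a Chevalley basis, and let $P$ be the projection of $\mathfrak g$ onto the highest root space along the other weight spaces. Let $W_k$ be the $\Lambda$-span of the operators $\operatorname{ad}x_1\cdots\operatorname{ad}x_k$ with $x_i\in\mathfrak g$. Put
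$$\mu=\mu(\Phi,\Lambda)=\min\{k\ge1: P\in W_k\}.$$
Write $[H,{}_k\,\Gamma]$ for the left-normed commutator $[H,\Gamma,\dots,\Gamma]$ with $k$ copies of $\Gamma$.

**Theorem B.** *One has $m(G,\Lambda)=\mu$. Moreover, for every $k\ge\mu$, every ideal $J$ and every subgroup $H\le G(R)$ of level $I$,*
$$[H,{}_k\,E(R,J)]=[E(R,J^{k-1}I),E(R,J)].\tag{2}$$

In (2), $H$ need not be normalised by $E(R,J)$.

**Corollary C.** *If $H$ is subnormal of depth $d$ in $G(R)$ and has level $I$, then $E(R,I^{(\mu^d-1)/(\mu-1)})\le H\le C(R,I)$.*

We do not claim that the exponent in Corollary C is optimal.

**Example: (1) fails for $m=4$ in $\mathrm{GL}_n$ with $n$ even.** Let $R_0=\mathbb F_2[t_1,\dots,t_4]/(t_1^2,\dots,t_4^2)$ and $J_0=(t_1,\dots,t_4)$. Form $R$ by adjoining the entries of a generic matrix $X=(\xi_{ij})$, with all products $\xi_{ij}\xi_{kl}$ set to zero. Put $J=J_0R$, and let $H$ be generated by the $E(R,J)$-conjugates of $1+X$.

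For a matrix $Y$ linear in the $\xi_{ij}$, let $\operatorname{div}Y\in R_0$ be the sum over $i,j$ of the coefficient of $\xi_{ij}$ in $Y_{ij}$. If $w\in\mathrm{SL}_n(R_0)$ and $w\equiv1 \bmod J_0$, then
$$\operatorname{div}(wXw^{-1})=\operatorname{tr}w\cdot\operatorname{tr}w^{-1}=0.$$
Indeed, $\operatorname{tr}w\in J_0^2$ and $\operatorname{tr}w^{-1}\equiv\operatorname{tr}w \bmod J_0^3$, while $J_0^5=0$ and every element of $J_0$ has square zero. So $\operatorname{div}(h-1)=0$ for all $h\in H$. Hence $H$ does not contain $1+t_1t_2t_3t_4\xi_{12}E_{12}$, although $\xi_{12}$ lies in its level.

Thus the value 4 cannot hold for all $n$ in the form (1). I have not been able to consult [Va2], whose own formulation may differ. None of the earlier bounds is used below.

### Method

We first prove (1) with an unspecified exponent, and then lower the exponent one step at a time. Lie algebra calculations do this only modulo congruence subgroups, which leaves an obstruction of relative $K_1$ type. We remove it with the triple congruence of Vavilov and Zhang [VZ1],
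$$y_{ij}(ab,c)\,y_{jh}(ca,b)\,y_{hi}(bc,a)\equiv1,\qquad y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)].$$
In §7 a coordinate-free form of this congruence becomes a 2-cocycle identity, and we show that the cocycle is a coboundary.

## 2. Preliminaries

### Groups

Put $[x,y]=xyx^{-1}y^{-1}$. When $R$ is understood, we write $E(\mathfrak a)=E(R,\mathfrak a)$ and $E(r)=E(R,rR)$. The principal congruence subgroup is $G(\mathfrak a)$. The subgroup generated by the $x_\alpha(a)$, $a\in\mathfrak a$, is $E^\circ(\mathfrak a)$. Clearly $E(\mathfrak a)E(\mathfrak b)=E(\mathfrak a+\mathfrak b)$.

We use the following published facts about Chevalley groups. They hold under our assumptions on $\Phi$ and $\Lambda$.

* **(E1)** $E(\mathfrak a)$ is normal in $G(R)$, and $[E(R),G(\mathfrak a)]=E(\mathfrak a)$ (Taddei, Vaserstein; see [HVZ, §4]).
* **(E2)** $E(\mathfrak{ab})\le[E^\circ(\mathfrak a),E^\circ(\mathfrak b)]$ and $[G(\mathfrak a),G(\mathfrak b)]\le G(\mathfrak{ab})$ (see [VZ2, Lemma 2]).
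* **(E3)** $[E(\mathfrak a),G(\mathfrak b)]=[E(\mathfrak a),E(\mathfrak b)]$ (You; [HVZ, Theorem 1]).

The group $G_{\rm ad}(R)$ acts on the simply connected group $G_{\rm sc}(R)$. It preserves $E_{\rm sc}(R)$, which is the derived group of the preimage of $E_{\rm ad}(R)$. By (E1) it therefore preserves every $E_{\rm sc}(\mathfrak a)$.

### The Lie algebra

The algebra $\mathfrak g=\operatorname{Lie}G_{\rm sc}$ is spanned by the $e_\alpha$ and the $h_\alpha=[e_\alpha,e_{-\alpha}]$. Let $\mathfrak h$ be the span of the $h_\alpha$. Let $\theta$ be the highest root, and put $e=e_\theta$, $f=e_{-\theta}$. Let $T$ be the split maximal torus and $U$ the positive unipotent subgroup.

Normalise the invariant form by $(e,f)=1$. The numbers $n_\alpha=(e_\alpha,e_{-\alpha})$, the structure constants $N_{\alpha\beta}$ for $\alpha+\beta\in\Phi$, and the nonzero Cartan integers $\beta(h_\alpha)$ for $\alpha\ne\pm\beta$ are all units of $\Lambda$. Every root is a sum of two roots, and likewise for coroots. In particular $[\mathfrak g,\mathfrak g]=\mathfrak g$, so $W_k\subseteq W_{k+1}$.

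The lattice $\mathfrak g'=\operatorname{Lie}G_{\rm ad}$ contains $\mathfrak g$, is dual to it under the form, and satisfies $[\mathfrak g',\mathfrak g]\subseteq\mathfrak g$. We identify $\mathfrak g\otimes\mathfrak g$ with $\operatorname{Hom}(\mathfrak g',\mathfrak g)$ by letting $x\otimes y$ act as $v\mapsto(y,v)x$. Then $W_k$ is an $E(\Lambda)$-submodule of $\mathfrak g\otimes\mathfrak g$, and
$$P=e\otimes f,\qquad(\operatorname{ad}e)^2=-2\,e\otimes e.$$

**Lemma 1.**

(a) *The $E(\Lambda)$-orbit of $e$ spans $\mathfrak g$, and that of $e\otimes f$ spans $\mathfrak g\otimes\mathfrak g$. Hence $W_k=\mathfrak g\otimes\mathfrak g$ for $k\ge\mu$.*

(b) *Let $g\in G_{\rm ad}(A)$ and $D=\operatorname{Ad}g-1\in\operatorname{End}(\mathfrak g_A)$. The level of $g$ is generated by the elements $(x,De_\alpha)$ with $x\in\mathfrak g$, $\alpha\in\Phi$.*

*Proof.* (a) Grade $\mathfrak g$ by height, and let $V$ be the span of $U(\Lambda)f$. For $\alpha>0$, the operator $x_\alpha(1)-1$ is $\operatorname{ad}e_\alpha$ plus terms of higher degree. So the span of the lowest components of elements of $V$ contains $f$ and is stable under these $\operatorname{ad}e_\alpha$. It therefore contains, in turn, all negative root vectors, $\mathfrak h$, the simple root vectors, and all positive root vectors. Hence $V=\mathfrak g$.

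Since $e$ is conjugate to $\pm f$, the first claim follows. Since $U$ fixes $e$, the span of the orbit of $e\otimes f$ contains $e\otimes\mathfrak g$, and so is everything.

(b) The group scheme $G_{\rm ad}$ acts faithfully on $\mathfrak g$, so the level is generated by the entries of $D$. Factor out the elements $(x,De_\alpha)$. Then each $De_\alpha$ maps to zero in $\mathfrak g'_A$, so it is central. Thus $g$ fixes every $[e_\alpha,e_\beta]$. These brackets span $\mathfrak g$, so $D=0$. ∎

## 3. Computation of $\mu$

**Proposition 2.** *All assertions of Theorem A hold with $\mu$ in place of $m$.*

### Upper bounds

We have $(\operatorname{ad}e)^2(\operatorname{ad}f)^2=4P$. So $\mu\le4$ if $1/2\in\Lambda$.

Let $\Phi$ be simply laced. Put $\beta=-\theta$ and choose a root $\alpha$ at angle $\pi/3$ to $\beta$. The vector $\alpha+\beta$ is not a root and has no other expression as a sum of two roots. Hence
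$$\operatorname{ad}e_\alpha\operatorname{ad}e_\beta=-(e_\alpha\otimes e_\beta+e_\beta\otimes e_\alpha).$$
Composing on the left with $\operatorname{ad}h_\alpha-1$ gives $e_\alpha\otimes e_\beta\in W_3$. Composing further with $\operatorname{ad}e_{-\alpha}\operatorname{ad}e_{-\beta}$ gives $\pm P$. So $\mu\le5$.

Let $\Phi=A_{n-1}$ and $1/n\in\Lambda$. Then $d_i=\operatorname{ad}E_{ii}$ lies in $W_1$. Let $P_{ij}$ be the projection onto the root space of $E_{ij}$. For distinct $i,j,k$,
$$d_i^2d_j=P_{ji}-P_{ij},\qquad \operatorname{ad}E_{ik}\operatorname{ad}E_{ki}\,d_j=P_{jk}-P_{ij},$$
$$\operatorname{ad}E_{12}\operatorname{ad}E_{21}\,d_1=P_{12}+\sum_{j\ne1}P_{1j}.$$
The first two identities show that all $P_{ij}$ are congruent modulo $W_3$. The third then gives $nP\in W_3$, so $\mu\le3$.

Clearing denominators, we get $n^aP\in W_3$ over $\mathbb Z$ for some $a$. Since also $4P\in W_4$, we have $\mu\le4$ for odd $n$ and every $\Lambda$.

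### The bound $\mu\ge3$

Put $d=\operatorname{rank}_\Lambda\mathfrak g\ge8$. The rank of $W_2$ is at most $d+d(d+1)/2<d^2$. Now apply Lemma 1(a).

### The bound $\mu\ge4$

Put $\tau_k(x_1,\dots,x_k)=\operatorname{tr}(\operatorname{ad}x_1\cdots\operatorname{ad}x_k)$, and let $h$ be the dual Coxeter number. Then $\tau_2=2h(\ ,\ )$. Transposition and cyclicity of the trace give $\tau_3(x,y,z)=-\tau_3(y,x,z)$. Hence
$$\tau_3(x,y,z)=h\,([x,y],z).\tag{3}$$
Since $\operatorname{tr}P=1$, we get $\mu\ge4$ whenever $h$ is not a unit of $\Lambda$. This covers $A_{n-1}$ with $1/n\notin\Lambda$. It also covers $B_l$ ($h=2l-1$) and $F_4$ ($h=9$) over $\mathbb Z[1/2]$.

Let $\Phi$ be $C_l$ or $G_2$, with $\Lambda$ minimal, and suppose $\mu=3$. Define $\Psi(x\otimes y)=\operatorname{ad}x\operatorname{ad}y$. This endomorphism of $\mathfrak g\otimes\mathfrak g$ has image $W_2$. It commutes with transposition $S\mapsto S^*$, which is the flip of the two factors.

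For $S=\operatorname{ad}x\operatorname{ad}y\operatorname{ad}z$ we have $S^*=-\operatorname{ad}z\operatorname{ad}y\operatorname{ad}x$, so $S+S^*\in W_2$. As $W_3=\mathfrak g\otimes\mathfrak g$ and $1/2\in\Lambda$, it follows that $\Psi$ maps the lattice of symmetric tensors onto itself. Its rational eigenvalues there are thus units of $\Lambda$.

For dual bases $u_i,u^i$, invariance of the form gives $\Psi=-\sum_i\operatorname{ad}u_i\otimes\operatorname{ad}u^i$. So $\Psi$ acts on a constituent of highest weight $\nu$ by $2h-\frac12C(\nu)$, where $C(\nu)$ is the Casimir eigenvalue.

* For $C_l$, the symmetric square contains $V(\omega_2)$, and $C(\omega_2)=2l$. The eigenvalue is $l+2$. But $l+2$ and $h=l+1$ are not both powers of 2.
* For $G_2$, it contains the 27-dimensional module, with $C=28/3$. The eigenvalue is $10/3$, which is not a unit of $\mathbb Z[1/6]$.

Both cases give a contradiction.

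### The bound $\mu\ge5$

Let $\Phi$ be simply laced with $h$ even. We show that $\tau_4$ takes even values on the integral Chevalley lattice. This gives $P\notin W_4$ when $1/2\notin\Lambda$.

In the classical cases, write $[ij\ldots]$ for the trace of $x_ix_j\cdots$ on the natural module $V$, and put $\Sigma=[12][34]+[13][24]+[14][23]$. Expanding the trace on $V\otimes V^*$ and on $\wedge^2V$ respectively gives
$$\begin{aligned}A_{n-1}:&\quad\tau_4=n([1234]+[4321])+2\Sigma,\\ D_l:&\quad\tau_4=(2l-4)[1234]-2[1324]-2[1243]+\Sigma.\end{aligned}$$
In type $D_l$ we have $[ij]=2(x_i,x_j)$. So both expressions are even.

For $E_6,E_7,E_8$, put
$$\begin{aligned}\Sigma'&=(x_1,x_2)(x_3,x_4)+(x_1,x_3)(x_2,x_4)+(x_1,x_4)(x_2,x_3),\\ B&=([x_1,x_2],[x_3,x_4])+([x_2,x_3],[x_4,x_1]).\end{aligned}$$
Both $\tau_4$ and $B$ are cyclically invariant. Interchanging $x_1$ and $x_2$ decreases $\tau_4$ by $h([x_1,x_2],[x_3,x_4])$, by (3). It decreases $B$ by $3([x_1,x_2],[x_3,x_4])$, by the Jacobi identity. So $\tau_4-\frac h3B$ is a symmetric invariant form.

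These algebras have no basic invariant of degree 4, so this form is a multiple of $\Sigma'$. Evaluating at $x_i=h_\theta$, where $\tau_4=32+2(2h-4)$ and $\Sigma'=12$, gives
$$\tau_4=\tfrac{h+6}{3}\,\Sigma'+\tfrac h3\,B.$$
For $h=12,18,30$ both coefficients are even integers. This proves Proposition 2. ∎

## 4. The lower bound $m\ge\mu$

Let $k=\mu-1$. Put $R_0=\Lambda[t_1,\dots,t_k]/(t_1^2,\dots,t_k^2)$ and $J_0=(t_1,\dots,t_k)$. Choose a basis of weight vectors $u_1=e,u_2,\dots,u_d$ of $\mathfrak k=\operatorname{Lie}G$. Put
$$R=R_0[\xi_1,\dots,\xi_d]/(\xi_1,\dots,\xi_d)^2,\qquad \mathfrak a=(\xi_1,\dots,\xi_d),\qquad J=J_0R.$$
Then $G(\mathfrak a)=\mathfrak k\otimes\mathfrak a$. Identify this group with $\operatorname{End}(\mathfrak k)\otimes R_0$ by sending $\sum v_i\xi_i$ to the map $u_i\mapsto v_i$. Conjugation by $w\in G(R)$ becomes left multiplication by $\operatorname{Ad}\bar w$, where $\bar w$ is the image of $w$ in $G(R_0)$.

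Let $g\in G(\mathfrak a)$ correspond to the identity operator, and let $H$ be generated by the $E(J)$-conjugates of $g$.

The group $E(R_0,J_0)$ is generated by conjugates of elements $x_\alpha(c)$, where $c$ is a scalar multiple of a nonconstant monomial. Since $c^2=0$, each such generator acts as $1+\operatorname{ad}y$ with $y\in\mathfrak g\otimes J_0$. Hence the coefficient of $t_1\cdots t_k$ in any element of $H$ lies in $W_1+\dots+W_k=W_k$.

The element $x_\theta(t_1\cdots t_k\xi_1)$ corresponds to $t_1\cdots t_kP$, so it is not in $H$. But $H\le C(R,I)$ forces $\xi_1\in I$. So (1) fails for all $m\le k$. ∎

## 5. A bound with an unspecified exponent

In this section $G=G_{\rm ad}$. The use of the generic element and the big cell is adapted from Stepanov [S].

**Lemma 3.** *Let $r,s\in R$, and let $L\le G(R)$ be normalised by $E(s)$. If $L$ contains an $E(R)$-conjugate of $x_\theta(r)$, then $E(s^cr)\le L$ for some $c$.*

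*Proof.* After conjugating $L$, we may assume $x_\theta(r)\in L$. Call a root $\alpha$ *good* if $x_\alpha(s^crR)\subseteq L$ for some $c$. Suppose $x_\alpha(a)\in L$ with $a=s^cr$, suppose $\alpha+\beta\in\Phi$, and let $b$ range over $sR$.

(i) If $[x_\alpha(a),x_\beta(b)]=x_{\alpha+\beta}(N_{\alpha\beta}ab)$, then $\alpha+\beta$ is good. Outside type $C_l$ (which includes $B_2$), the long roots form an irreducible system of rank $\ge2$. There this rule shows that all long roots are good.

(ii) If $\alpha$ is long and $\beta$ is short, then
$$[x_\alpha(a),x_\beta(b)]\,[x_\alpha(a),x_\beta(-b)]^{-1}=x_{\alpha+\beta}(\pm2ab)\,z.$$
Here $z=1$, except in type $G_2$. In that type $z$ is a product of long root elements with parameters in $aR$, and by (i) we may take $c$ so large that $z\in L$. So $\alpha+\beta$ is good.

Rule (ii) handles the short roots. In type $C_l$, alternating (ii) with (i), applied to orthogonal short roots, reaches all roots. Thus $E^\circ(s^crR)\le L$ for some $c$, and (E2) gives $E(s^{c+1}r)\le L$. ∎

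**Proposition 4.** *Let $g\in G(R)$ have level $I$, and let $s\in R$. The group $L$ generated by the $E(s)$-conjugates of $g$ contains $E(s^cI)$ for some $c$.*

*Proof.* We may take $\Lambda$ minimal. By specialisation and Lemma 3, it suffices to treat the generic element $g$ over the polynomial ring $R=\Lambda[G][s]$. This ring is a finitely generated domain. Put
$$\mathfrak l=\{r\in R: E(s^cr)\le L\text{ for some }c\}.$$
This is an ideal, and $sr\in\mathfrak l$ implies $r\in\mathfrak l$. We must show $I\subseteq\mathfrak l$.

*Step 1: $\mathfrak l$ contains a power of $I$.* By the Nullstellensatz for $R[1/s]$, it suffices to prove the following. If $\kappa=R/\mathfrak p$ is a finite field, $s\notin\mathfrak p$ and $I\not\subseteq\mathfrak p$, then $\mathfrak l\not\subseteq\mathfrak p$.

The image of $L$ in $G(\kappa)$ is nontrivial and normalised by $E(\kappa)$. The group $E(\kappa)$ is simple and has trivial centraliser in $G(\kappa)$, so this image contains it. Choose an element of $L$ whose image represents the longest Weyl element $w_0$. The big cell is open, so over $O=R_{\mathfrak p}$ this element equals $unu'$. Here $u,u'\in U(O)$, and $n$ represents $w_0$.

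The group $L'=u^{-1}Lu$ contains $nv$, where $v=u'u$. It is normalised by $\Gamma'=u^{-1}E(s)u$. For any $w\in U(O)$ and $\beta>0$ there is $c\in R\setminus\mathfrak p$ with
$$wx_\beta(c)w^{-1}\in\Gamma'.\tag{4}$$
Indeed, the coordinates of $(uw)x_\beta(c)(uw)^{-1}$ are polynomials in $c$ over $O$ without constant term. Take $c$ to be $s$ times a common denominator of their coefficients.

Below, the $\varepsilon_i$ denote units of $O$. Choose a simple root $\alpha$ with $\theta-\alpha\in\Phi$; it is long unless $\Phi=C_l$. By (4), choose $x=v^{-1}x_{-w_0\alpha}(\varepsilon_1)v$ and $y=x_\theta(\varepsilon_2)$ in $\Gamma'$. Then
$$[nv,x]=x_{-\alpha}(\varepsilon_3)x^{-1}\in L'.$$
Since $y$ is central in $U(O)$, taking the commutator with $y$ gives $[x_{-\alpha}(\varepsilon_3),y]\in L'$. This element is $x_{\theta-\alpha}(\varepsilon_4)$, multiplied in type $C_l$ by $x_{\theta-2\alpha}(\varepsilon_5)$.

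Take its commutator with some $x_\alpha(\varepsilon_6)\in\Gamma'$, twice in type $C_l$ and once otherwise. We obtain $x_\theta(\varepsilon_7)\in L'$. This element commutes with $u$, so it lies in $L$. Thus $\varepsilon_7\in R\setminus\mathfrak p$, and $\varepsilon_7\in\mathfrak l$ by Lemma 3.

*Step 2: $I\subseteq\mathfrak l$.* Suppose not, and use bars for reduction modulo $\mathfrak l$. Then $s$ is not a zero divisor in $\bar R$, and $\bar I$ is nonzero and nilpotent. Let $\mathfrak a=\bar I^{\,q}$ be its last nonzero power. Then $G(\bar R,\mathfrak a)=\mathfrak g'\otimes\mathfrak a$. Let $V$ be the intersection of this group with $\bar L$.

We claim that $V\ne0$. If $q=1$, then $\bar g\in V$. If $q>1$ and $r\in\bar I^{\,q-1}$, then $r^2\bar I=0$. So $[\bar g,x_\alpha(sr)]$ is the element $sr\,De_\alpha$ of $\mathfrak g'\otimes\mathfrak a$. By Lemma 1(b), these elements are not all zero.

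By Lemma 1(a), there are $w\in E(\Lambda)$ and $v\in wV$ with $(e,v)\ne0$. Lift $(e,v)$ to $a\in R\setminus\mathfrak l$. The additive group $wV$ is stable under $E(s)$. If $1/2\in\Lambda$, apply to $v$ the operator
$$(x_\theta(s)-1)^2=-2s^2\,e\otimes e.$$
Otherwise $\Phi$ is simply laced. Write $\theta=\alpha+\beta$ and apply
$$(x_\alpha(s)-1)(x_\beta(s)-1)(x_\theta(s)-1)=\pm s^3\,e\otimes e.$$
This identity holds because every term other than $s^3\operatorname{ad}e_\alpha\operatorname{ad}e_\beta\operatorname{ad}e$ raises eigenvalues of $\operatorname{ad}h_\theta$ by more than 4.

In either case Lemma 3 applies to $L\,G(\mathfrak l)$ and gives $E(s^ca)\le L\,G(\mathfrak l)$ for some $c$. As $R$ is Noetherian, $E(s^b\mathfrak l)\le L$ for some $b\ge1$. By (E2) and (E1),
$$[L\,G(\mathfrak l),E(s^b)]\le L\,G(s^b\mathfrak l),\qquad [L\,G(s^b\mathfrak l),E(s)]\le L\,E(s^b\mathfrak l)=L.$$
Hence $E(s^{c+b+1}a)\le L$, which contradicts $a\notin\mathfrak l$. ∎

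## 6. A spanning lemma

**Lemma 5.** *Let $k\ge\mu$, let $g\in G_{\rm ad}(A)$ have level $\mathfrak i$, and put $D=\operatorname{Ad}g-1$. The elements*
$$\operatorname{ad}x_1\cdots\operatorname{ad}x_{k-1}\,Dz\qquad(x_i,z\in\mathfrak g)$$
*span $\mathfrak g\otimes\mathfrak i$ over $A$.*

*Proof.* It suffices to take $A=\Lambda[G_{\rm ad}]$ and $g$ generic. Let $M$ be the quotient of $\mathfrak g\otimes\mathfrak i$ by the span in question. It is a finitely generated $A$-module.

We have $\mathfrak g\otimes\mathfrak i/\mathfrak i^2=\operatorname{Hom}(\mathfrak g',\mathfrak g)$, and the class of $Dz$ is $-\operatorname{ad}z$. So $M/\mathfrak iM=(\mathfrak g\otimes\mathfrak g)/W_k=0$.

Suppose $M\ne0$. For some algebraically closed field $\kappa$, the set $Y\subseteq G_{\rm ad}(\kappa)$ of points where $M$ has nonzero fibre is nonempty. It is closed and does not contain 1. At a point $y\ne1$ the fibre is
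$$\mathfrak g_\kappa\big/(\operatorname{ad}\mathfrak g_\kappa)^{k-1}V,\qquad V=(\operatorname{Ad}y-1)\mathfrak g_\kappa.$$
So $Y$ is stable under conjugation. The closure of any conjugacy class contains a semisimple element, so $Y$ contains some $y\in T(\kappa)$, $y\ne1$.

For this $y$, the space $V$ is nonzero and is spanned by the $e_\alpha$ with $\alpha(y)\ne1$. We have $\mathfrak g_\kappa=\mathfrak c\oplus V$, where $\mathfrak c$ is the fixed subalgebra, and $[\mathfrak c,V]=V$. Hence $[\mathfrak g_\kappa,V]=V+[V,V]$, and this is an ideal. It contains a root vector and the structure constants are invertible, so it equals $\mathfrak g_\kappa$. As $\mathfrak g_\kappa$ is perfect, the fibre at $y$ is zero. This is a contradiction. ∎

## 7. Descent by the triple congruence

In this section $G=G_{\rm sc}$. Let $g\in G_{\rm ad}(A)$ have level $\mathfrak i$, and let $D=\operatorname{Ad}g-1$. Put
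$$R=A[t_1,\dots,t_r],\qquad J=(t_1,\dots,t_r),\qquad I=\mathfrak iR,\qquad\Gamma=E(J).$$
For $k\ge1$ define the following normal subgroups of $\Gamma\rtimes\langle g\rangle$:
$$L_k=[\langle g\rangle,{}_k\,\Gamma],\qquad F_k=[E(J^{k-1}I),\Gamma].$$

**Proposition 6.** *$L_k=F_k$ for all $k\ge\mu$.*

The proof occupies the rest of this section.

### 7.1. Filtrations

Let $S_j\subseteq R$ be the module of homogeneous polynomials of degree $j$. For $j\ge1$ put
$$\Gamma_j=\Gamma\cap G(J^j),\qquad\Delta_j=\Gamma\cap G(J^jI).$$
Taking leading terms gives isomorphisms
$$\Gamma_j/\Gamma_{j+1}\cong\mathfrak g\otimes S_j,\qquad\Delta_j/\Delta_{j+1}\cong\mathfrak g\otimes\mathfrak iS_j.$$
The second map is injective because $J^jI\cap J^{j+1}=J^{j+1}I$. By Lemma 1(a), the maps are surjective already on $E(J^j)$ and $E(J^jI)$ respectively. They are $G_{\rm ad}(A)$-equivariant and take commutators to Lie brackets.

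By (E2), $E(J^kI)\le F_k\le\Delta_k$, and $E(J^j)$ lies in the $j$-th term of the lower central series of $\Gamma$. By (E3), $[\Delta_i,\Gamma]\le F_{i+1}$. Induction with the three subgroups lemma now gives
$$[\Delta_i,E(J^j)]\le F_{i+j},\qquad[\langle g\rangle,E(J^i)]\le L_i,\qquad[L_i,E(J^j)]\le L_{i+j}.\tag{5}$$
By (E3) and (5), $[E(J^iI),\Gamma_j]\le F_{i+j}$. Since $\Delta_i=E(J^iI)\Delta_{i+j}$, it follows that
$$[\Delta_i,\Gamma_j]\le F_{i+j}\qquad(i,j\ge1).\tag{6}$$
Finally, $I\cap J=IJ$ gives $L_1\le\Delta_1$. So $L_k\le F_k$ for $k\ge2$.

### 7.2. The commutator pairing

Fix $k\ge3$. The group $Q=F_k/F_{k+1}$ is centralised by $\Gamma$. In particular it is abelian, and we write it additively. Let
$$\lambda:Q\to\mathfrak g\otimes\mathfrak iS_k$$
be the leading term map, and put $Z=\ker\lambda$. The group $E(R)$ acts trivially on $Z$, because
$$[G(J^{k+1}I),E(R)]=E(J^{k+1}I)\le F_{k+1}.$$

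By (6), group commutators induce biadditive $E(\Lambda)$-equivariant pairings
$$\langle\ ,\ \rangle:(\mathfrak g\otimes S_j)\times(\mathfrak g\otimes\mathfrak iS_i)\to Q\qquad(i+j=k,\ \ i,j\ge1).$$
They satisfy $\lambda\langle x,v\rangle=[x,v]$, and their values generate $Q$.

For $x,y\in\mathfrak g\otimes S_1$ and $v\in\mathfrak g\otimes\mathfrak iS_{k-2}$, the Hall–Witt identity gives
$$\langle[x,y],v\rangle=\langle x,[y,v]\rangle-\langle y,[x,v]\rangle.\tag{7}$$
The conjugations in that identity disappear because they do not change leading terms. For $x=aE_{ih}$, $y=bE_{hj}$, $v=cE_{ji}$ in $\mathfrak{sl}_n$, formula (7) is the triple congruence of [VZ1], read in $Q$.

Let $\bar L$ be the image of $L_k$ in $Q$.

**Lemma 7.** *$Z\subseteq\bar L$ for every $k\ge3$.*

*Proof.* Put $Z_0=Z\cap\bar L$ and $Q'=Q/Z_0$. We show that $\lambda$ is injective on $Q'$.

*Step 1: in $Q'$ the pairing depends only on the product of the parameters.* Let $a,b,a',b'$ be homogeneous of positive degree, with $\deg a+\deg b=\deg a'+\deg b'=k$ and $ab=a'b'$. For $x\in\mathfrak g$ and $v\in\mathfrak g\otimes\mathfrak i$ put
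$$\delta(x,v)=\langle xa,vb\rangle-\langle xa',vb'\rangle\in Z.$$
Tensor products of $\Lambda$-modules over $\mathbb Z$ and over $\Lambda$ coincide. So $\delta$ defines an additive $E(\Lambda)$-invariant map on $\mathfrak g\otimes\mathfrak g\otimes\mathfrak i$. By Lemma 1(a), such a map is determined by its values on $e\otimes f\otimes\mathfrak i$. Hence
$$\delta(x,v)=\delta\big(e,\ f\otimes(x,v)\big).\tag{8}$$

Now take $v=Dz$ with $z\in\mathfrak g_A$. If $w\in E(J^{\deg b})$ has leading term $zb$, then $[g,w]$ has leading term $vb$. So $\langle xa,vb\rangle\in\bar L$ by (5), and likewise $\langle xa',vb'\rangle\in\bar L$. Thus $\delta(x,Dz)\in Z_0$.

By Lemma 1(b), the elements $(x,Dz)$ generate $\mathfrak i$ additively. By (8), all values of $\delta$ therefore lie in $Z_0$.

*Step 2: the cocycle.* Let $B=\operatorname{Hom}_{\mathbb Z}(\mathfrak iS_k,Q')$. This is a $\Lambda$-module through its first argument. There is a $\Lambda$-bilinear map $\pi:\mathfrak g\times\mathfrak g\to B$ such that, in $Q'$,
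$$\langle xa,yc\rangle=\pi(x,y)(ac)\qquad(a\in S_j,\ c\in\mathfrak iS_i,\ i+j=k,\ i,j\ge1).$$
To construct it, factor each monomial of degree $k$ into two nonconstant monomials $a,b$, and put $\pi(x,y)(\xi ab)=\langle xa,y\xi b\rangle$ for $\xi\in\mathfrak i$. By Step 1, the choice of factorisation is immaterial and scalars from $A$ can be moved across the pairing. The general formula follows by additivity.

Identity (7) now reads
$$\pi([x,y],z)=\pi(x,[y,z])-\pi(y,[x,z]).\tag{9}$$

*Step 3: the cocycle is a coboundary.* This step follows the usual computation of central extensions of Chevalley algebras; compare [vdK]. Define a linear map $\sigma:\mathfrak g\to B$ by
$$\sigma(e_\alpha)(c)=\text{the class of }x_\alpha(c),\qquad\sigma(h_\alpha)=\pi(e_\alpha,e_{-\alpha})\ \text{ for simple }\alpha.$$
Put $\rho(x,y)=\pi(x,y)-\sigma([x,y])$. Then $\rho$ also satisfies (9). We show that $\rho=0$.

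If $\alpha+\beta\ne0$, then $\rho(e_\alpha,e_\beta)=0$ by the Chevalley commutator formula. The higher terms in that formula lie in $E(J^{k+1}I)\le F_{k+1}$.

For $\alpha\ne\pm\beta$, apply (9) to $(e_\alpha,e_{-\alpha},e_\beta)$ and to $(e_\beta,e_\alpha,e_{-\alpha})$. This gives $\rho(h_\alpha,e_\beta)=\rho(e_\beta,h_\alpha)=0$. These $h_\alpha$ span $\mathfrak h$, so $\rho(\mathfrak h,e_\beta)=\rho(e_\beta,\mathfrak h)=0$.

Put $r_\alpha=n_\alpha^{-1}\rho(e_\alpha,e_{-\alpha})$. If $\gamma=\alpha+\beta$ is a root, invariance of the form gives
$$N_{\alpha\beta}n_\gamma=N_{\beta,-\gamma}n_\alpha=-N_{\alpha,-\gamma}n_\beta,$$
and this number is a unit. So (9) for $(e_\alpha,e_\beta,e_{-\gamma})$ says that
$$r_{\alpha+\beta}=r_\alpha+r_\beta.$$
By the definition of $\sigma$, we have $r_\alpha=0$ for simple roots, and hence for all positive roots. Applying the relation also to $\beta=(\alpha+\beta)+(-\alpha)$ gives $r_{-\alpha}=-r_\alpha$. So all $r_\alpha$ vanish.

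Finally, (9) for $(e_\alpha,e_{-\alpha},y)$ with $y\in\mathfrak h$ gives $\rho(h_\alpha,y)=0$. Thus $\rho=0$.

*Conclusion.* The homomorphism $\mathfrak g\otimes\mathfrak iS_k\to Q'$ given by $x\otimes c\mapsto\sigma(x)(c)$ is a section of $\lambda$. Since $\rho=0$, its image contains all values of the pairings, so it is surjective. Hence $\lambda$ is injective on $Q'$, and $Z=Z_0$. ∎

### 7.3. Proof of Proposition 6

Let $k\ge\mu$; then $k\ge3$ by Proposition 2. Taking leading terms of iterated commutators shows that $\lambda(\bar L)$ contains all elements
$$a_1\cdots a_k\,\operatorname{ad}x_1\cdots\operatorname{ad}x_{k-1}Dz\qquad(a_i\in S_1,\ \ x_i,z\in\mathfrak g).$$
By Lemma 5, $\lambda(\bar L)=\mathfrak g\otimes\mathfrak iS_k$. With Lemma 7 this gives $\bar L=Q$, that is, $F_k=L_kF_{k+1}$. This holds for every $k\ge\mu$, and the groups $L_k$ decrease. Hence
$$F_k=L_kF_N\qquad\text{for all }N\ge k.\tag{10}$$

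It remains to show that $F_N\le L_k$ for large $N$. Let $s=t_i^k$ and $K=[\langle g\rangle,E(s)]$. Then $K\le L_k$ by (5). The element $g$ acts trivially on $E(s)/K$, and so do its conjugates under $E_{\rm ad}(s)$. By Proposition 4, some $E_{\rm ad}(s^cI)$ acts trivially on this quotient. Therefore
$$E(s^{c+1}I)\le[E(s^cI),E(s)]\le K\le L_k.$$
This holds for each $i$. So for large $N$ we have $F_N\le E(J^{N-1}I)\le L_k$, and (10) gives $F_k=L_k$. ∎

## 8. Proofs of the main results

**Theorem B.** Let $G$, $R$, $J$, $H$ and $k$ be as in the theorem. Take $g\in H$, of level $I_g$, and a finitely generated ideal $J_0=(a_1,\dots,a_r)\subseteq J$. Apply Proposition 6 with $A=R$ to the image of $g$ in $G_{\rm ad}(R)$. Then apply the surjection $R[t_1,\dots,t_r]\to R$, $t_i\mapsto a_i$, and the homomorphism $G_{\rm sc}\to G$. We obtain
$$[\langle g\rangle,{}_k\,E(J_0)]=[E(J_0^{k-1}I_g),E(J_0)].$$
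Taking the union over all $J_0$ gives the same equality for $J$.

Now take the product over all $g\in H$, and recall that commutators distribute over products of normal subgroups. The groups $[\langle g\rangle,E(J)]$ are normal in $E(J)$, and their product is $[H,E(J)]$. So the left sides multiply to $[H,{}_k\,E(J)]$. Since $I=\sum_gI_g$, the right sides multiply to $[E(J^{k-1}I),E(J)]$. This proves (2).

If $E(J)$ normalises $H$, then $H$ contains the left side of (2). By (E2) it contains $E(J^\mu I)$. So $m\le\mu$, and §4 gives the reverse inequality. ∎

**Theorem A** follows from Theorem B and Proposition 2. ∎

**Corollary C.** Let $H=H_d\trianglelefteq\dots\trianglelefteq H_0=G(R)$. The level of each $H_i$ contains $I$. If $E(I^q)\le H_i$, then $E(I^q)$ normalises $H_{i+1}$, and so $E(I^{\mu q+1})\le H_{i+1}$ by Theorem B. Start with $q=0$ and use induction. ∎
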